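\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\titlelabel{\thetitle.\quad}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textsc{The Doeblin Tree of the Collatz Map}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how often the Collatz orbits of neighboring integers merge.
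The density of blocks of $H$ consecutive integers whose orbits have not all merged after $t$ steps is shown to be of exact order $\min(1,\log H/\sqrt t)$, uniformly in $H$ and $t$.
The case $H=2$ proves a 1993 conjecture of Gao: the orbits of $n$ and $n+1$ merge, at equal times, for a set of $n$ of natural density one.
More strongly, almost every $n$ begins a run of $\exp(o(\sqrt{\log n}))$ integers of the same height.
Arbitrarily long runs of the same finite height are also shown to exist.
The proof places all the orbits in one Doeblin graph and bounds the size of a bridge graph by mass transport.
\end{abstract}

\tableofcontents

\section{Introduction}

The Collatz map $\Col$ sends an even integer $n$ to $n/2$ and an odd one to $3n+1$.
Its accelerated form $T$ sends an even $n$ to $n/2$ and an odd one to $(3n+1)/2$.
The \defn{height} of $n\geq1$ is the number of applications of $\Col$ needed to reach $1$, and the \defn{total stopping time} is the corresponding number for $T$.
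Both are declared infinite if $1$ is never reached.
Although heights vary erratically, neighboring integers often share the same one, because their orbits arrive at the same value at the same time.
For instance, $T^3(8n+4)=T^3(8n+5)$ for every $n$.

This phenomenon has mainly been studied by listing residue classes and by computation.
In 1985, Garner~\cite{garner} gave families of pairs of consecutive integers of equal height, and proposed a description of all such pairs which was later refuted by Elia and Tucker~\cite{elia}.
In 1993, Gao~\cite{gao} found a run of $35654$ integers of equal height starting at $2^{500}+1$.
He conjectured, in the form recorded in~\cite{lagariasbib}, that
\begin{equation}\label{eq:gao}
\{n : \Col^k(n)=\Col^k(n+1)\text{ for some }k\leq\log_2 n\}
\end{equation}
has natural density one.
The density theorems of Terras~\cite{terras}, Everett~\cite{everett} and Tao~\cite{tao} address a different question, namely how far a single orbit descends.

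In this paper, the orbits of all integers near a typical one are followed together.
Let $q(H,t)$ be the natural density of the set of $n$ for which $T^t(n+1),\dots,T^t(n+H)$ are not all equal.
The main result, Theorem~\ref{thm:main}, is that
\[
q(H,t)\asymp\min\Bigl(1,\frac{\log H}{\sqrt t}\Bigr),\qquad H\geq2,\quad t\geq1,
\]
with absolute implied constants.
Gao's conjecture follows, with $O(N/\sqrt{\log N})$ exceptions up to $N$.
All results are unconditional, and none of them asserts that a typical orbit reaches $1$.

The method comes from the work of Baccelli, Haji-Mirsadeghi and Murphy~\cite{doeblin}.
They draw all trajectories of a randomly driven recursion as one graph, the \defn{Doeblin graph}, and study it through the \defn{bridge graph} formed by the paths issued from a recurrent state.
Mass transport bounds the mean size of a time slice of the bridge graph by a mean return time.
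The Collatz recursion has no recurrent state, since a trajectory keeps a count of its odd steps.
However, each value of this count, called a level, carries four distinguished vertices, and trajectories return quickly to the set of all such vertices.
The bridge graph of this set has boundedly many vertices per level on average.
It follows that $H$ orbits collapse to $O(\log H)$ orbits in $O(\log H)$ steps, and only these have to be merged in pairs.

Section~\ref{sec:graph} constructs the two graphs and proves the bound on slices.
Section~\ref{sec:pairs} treats two paths.
Their levels differ by a delayed simple random walk, and the issue is to show that the paths are close at the rare times when the levels agree.
Section~\ref{sec:main} proves the main theorem and derives its consequences for heights, including Gao's conjecture (Corollary~\ref{cor:gao}) and the existence of arbitrarily long runs of equal finite height (Corollary~\ref{cor:runs}).
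It also shows that the conjecture has no analogue for $5n+1$.
Section~\ref{sec:biblio} identifies the sources of the ideas used.

\section{The Doeblin Graph}\label{sec:graph}

\subsection{Definition}

Throughout, $\N=\{0,1,2,\dots\}$, and $C$ denotes a positive absolute constant that may change from line to line.
Let $\Z_2$ be the ring of $2$-adic integers and $\nu$ the $2$-adic valuation.
The two branches
\[
g_0(a):=\frac a2,\qquad g_1(a):=\frac{3a+1}2
\]
will be applied to both real and $2$-adic numbers.
The map $T$ extends to $\Z_2$ by $T(a):=g_p(a)$, where $p\in\{0,1\}$ is the parity of $a$.

Fix a \defn{driving sequence} $(\xi_t)_{t\in\Z}$ of independent fair bits, and put $\F_t:=\sigma(\xi_s:s<t)$.
Its future is read as a $2$-adic integer and its past as a real number:
\[
X_t:=\sum_{i\geq0}\xi_{t+i}2^i\in\Z_2,\qquad U_t:=\sum_{i\geq1}\xi_{t-i}2^{-i}\in[0,1].
\]
Then $X_t$ is Haar distributed and independent of $\F_t$, while $U_t$ is $\F_t$-measurable, and
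\begin{equation}\label{eq:shift}
X_t=\xi_t+2X_{t+1},\qquad U_t=-\xi_t+2U_{t+1}.
\end{equation}

The state space is $S:=\N\times\Z$, and the \defn{Doeblin graph} $\G$ has vertex set $\Z\times S$.
A vertex $v=(t,j,z)$ has \defn{time} $t$ and \defn{level} $j$.
Its \defn{parity} $p(v)\in\{0,1\}$ is that of the integer $z+3^j\xi_t$.
The only edge leaving $v$ goes to
\[
f_+(v):=\bigl(t+1,\ j+p(v),\ T(z+3^j\xi_t)\bigr).
\]
The \defn{path} of $v$ is $(f_+^i(v))_{i\geq0}$.
Levels never decrease along a path.
A set of vertices at time $s$ has \defn{coalesced by time $t$} if $f_+^{t-s}$ is constant on it.

\subsection{Modeling}

To a vertex $v=(t,j,z)$ attach a $2$-adic \defn{value} and a real \defn{offset},
\[
\val(v):=z+3^jX_t,\qquad w(v):=z-3^jU_t.
\]
The next lemma shows that values follow Collatz orbits, and that offsets follow the same branches on the real line.

\begin{lemma}\label{lem:model}
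For every vertex $v$ and every realization of $\xi$, the parity of $\val(v)$ is $p(v)$, and
\[
\val(f_+(v))=T(\val(v)),\qquad w(f_+(v))=g_{p(v)}(w(v)).
\]
\end{lemma}

\begin{proof}
Put $y:=z+3^j\xi_t$ and $p:=p(v)$.
By~\eqref{eq:shift}, $\val(v)=y+2\cdot3^jX_{t+1}$ and $w(v)=y-2\cdot3^jU_{t+1}$.
Now use $g_p(y+2a)=T(y)+3^pa$.
\end{proof}

Statements about $\G$ can therefore be converted into statements about integers.

\begin{lemma}\label{lem:integers}
Let $A\subseteq S$ be finite and let $t\geq1$.
Whether $\{0\}\times A$ has coalesced by time $t$ depends only on the residue $r$ of $X_0$ modulo $2^t$.
\begin{enumerate}
\item If it has, then for each integer $n\equiv r\pmod{2^t}$ the numbers $T^t(3^jn+z)$, $(j,z)\in A$, are all equal.
If all elements of $A$ have level $0$, these orbits also make equally many odd steps among their first $t$ steps.
\item If it has not, these numbers are all equal for at most one $n\equiv r\pmod{2^t}$.
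\end{enumerate}
Hence the probability of coalescence by time $t$ is the natural density of the set of $n$ for which these numbers are all equal.
\end{lemma}

\begin{proof}
The first $t$ steps use only $\xi_0,\dots,\xi_{t-1}$, which are the binary digits of $r\in[0,2^t)$.
Apply Lemma~\ref{lem:model} to a realization with $X_0=n$.
If $f_+^t(0,j,z)=(t,j',z')$, then
\begin{equation}\label{eq:affine}
T^t(3^jn+z)=z'+3^{j'}\,\frac{n-r}{2^t},
\end{equation}
and $j'-j$ is the number of odd steps.
Distinct states $(j',z')$ give distinct affine functions of $n$, and two of these agree at most once.
\end{proof}

\subsection{Basic Properties}

Call a random vertex at time $s$ \defn{adapted} if it is $\F_s$-measurable.
If $v$ is adapted, then so is $f_+(v)$, and $w(v)$ is $\F_s$-measurable.
Since $a\mapsto z+3^ja$ preserves Haar measure, $\val(v)$ is Haar distributed given $\F_s$.
In particular, $p(v)$ is a fair bit given $\F_s$.
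These remarks also hold when $s$ is a finite stopping time.

By Lemma~\ref{lem:model}, nonnegative offsets stay nonnegative along a path.
Large offsets tend to shrink, at the rate
\[
\lambda:=\tfrac12\bigl(\sqrt{1/2}+\sqrt{13/8}\bigr)=0.9909\ldots<1.
\]

\begin{lemma}\label{lem:offset}
Let $v$ be an adapted vertex at time $s$ with $w(v)\geq0$, and put $w_i:=w(f_+^i(v))$.
Then, for all $i\geq0$,
\begin{align}
\E\bigl[\sqrt{w_i}\,1_{\{w_0,\dots,w_i\geq4\}}\bigm|\F_s\bigr]&\leq\lambda^i\sqrt{w_0},\label{eq:killed}\\
\E\bigl[\sqrt{w_i}\bigm|\F_s\bigr]&\leq\lambda^i\sqrt{w_0}+\frac3{1-\lambda}.\label{eq:free}
\end{align}
\end{lemma}

\begin{proof}
Given $\F_{s+i}$, the offset $w_{i+1}$ equals $g_0(w_i)$ or $g_1(w_i)$ with probability $1/2$ each.
If $w_i\geq4$, then $g_1(w_i)\leq13w_i/8$, so $\E[\sqrt{w_{i+1}}\mid\F_{s+i}]\leq\lambda\sqrt{w_i}$.
If $w_i<4$, then $\sqrt{w_{i+1}}<3$.
Both claims follow by induction on $i$.
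\end{proof}

\subsection{Bridge Graphs}

The \defn{core} is the set of vertices with $0\leq w(v)<4$.
It has exactly four vertices at each time and level, and they are adapted.
The \defn{bridge graph} $\B$ is the union of the paths of all core vertices.
Let $\B_t^{L}$ be the set of its vertices at time $t$ with level at most $L$.
A vertex with nonnegative offset is given the \defn{weight}
\[
\varphi(v):=1+\sqrt{w(v)}.
\]

Recall the mass transport principle for $\Z$, as used in~\cite{doeblin}.
If $m(s,t)\geq0$ are random variables such that $\E[m(s,t)]$ depends only on $t-s$, then
\begin{equation}\label{eq:mtp}
\E\sum_{s\in\Z}m(s,0)=\E\sum_{t\in\Z}m(0,t),
\end{equation}
because $\E[m(-t,0)]=\E[m(0,t)]$ for each $t$.

\begin{proposition}\label{prop:bridge}
For all $t\in\Z$ and $L\in\N$,
\[
\E\sum_{v\in\B_t^L}\varphi(v)\leq C(L+1).
\]
\end{proposition}

\begin{proof}
The construction commutes with time shifts of $\xi$, so one may take $t=0$.
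For a core vertex $v$, let $\rho(v)$ be the least $i\geq1$ such that $f_+^i(v)$ is in the core.
For $i\geq0$ define
\[
m(s,s+i):=\sum_v\varphi(f_+^i(v))\,1_{\{i<\rho(v)\}},
\]
where $v$ ranges over the $4(L+1)$ core vertices at time $s$ with level at most $L$.
No mass is sent backwards in time.

Each $u\in\B_0^L$ equals $f_+^i(v)$ for some core vertex $v$, whose level is then at most $L$.
If $i$ is chosen minimal, then $i<\rho(v)$.
Thus the mass received at time $0$ is at least $\sum_{u\in\B_0^L}\varphi(u)$.

Consider next the mass sent by one core vertex $v$ at time $0$, with offsets $w_i$ along its path.
The term $i=0$ is at most $3$.
If $1\leq i<\rho(v)$, then $w_1,\dots,w_i\geq4$, and so $\varphi(f_+^i(v))\leq2\sqrt{w_i}$.
Since $\sqrt{w_1}<3$, inequality~\eqref{eq:killed} applied to $f_+(v)$ bounds the mean of the $i$th term by $6\lambda^{i-1}$.
The mean mass sent from time $0$ is therefore at most $4(L+1)(3+6/(1-\lambda))$, and~\eqref{eq:mtp} concludes the proof.
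\end{proof}

\section{Pairs of Paths}\label{sec:pairs}

\subsection{Definition and Basic Properties}

Given two vertices at the same time, label them $v=(t,j,z)$ and $v'=(t,j',z')$ so that $(j,z)\leq(j',z')$ lexicographically.
Their \defn{type} is
\[
(k,c):=(j'-j,\ z'-3^{j'-j}z)\in\N\times\Z,
\]
and $k$ is called the \defn{gap}.
One has
\begin{equation}\label{eq:type}
\val(v')=3^k\val(v)+c.
\end{equation}
If $k=0$ then $c\geq0$, and $v=v'$ exactly when the type is $(0,0)$.

\begin{lemma}\label{lem:table}
Along the paths of two adapted vertices, the types $(k_i,c_i)_{i\geq0}$ form a Markov chain.
From $(k,c)$ it moves to each of the two entries in the appropriate row below with probability $1/2$.
When the new gap is $0$, the second coordinate is replaced by its absolute value.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|cc}
&p(v)=0&p(v)=1\\\hline
c\text{ even}&\bigl(k,\frac c2\bigr)&\bigl(k,\frac{3c+1-3^k}2\bigr)\\
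c\text{ odd},\ k\geq1&\bigl(k+1,\frac{3c+1}2\bigr)&\bigl(k-1,\frac{c-3^{k-1}}2\bigr)\\
c\text{ odd},\ k=0&\bigl(1,\frac{3c+1}2\bigr)&\bigl(1,\frac{1-3c}2\bigr)
\end{array}
\]
\end{lemma}

The table is obtained by applying $T$ to both values in~\eqref{eq:type}.
The computation is carried out in the appendix.
This chain will be called the \defn{pair chain}, and its hitting time $\tau$ of $(0,0)$ the \defn{meeting time}.

\begin{example}
Starting from $(0,1)$, the parities $0,0,1$ lead through $(1,2)$ and $(1,1)$ to $(0,0)$.
This is the identity $T^3(8n+4)=T^3(8n+5)$.
\end{example}

\subsection{Excursions of the Gap}

Let $R$ be the first time at which the gap is $0$.
The gap pauses whenever $c$ is even, and the first task is to bound these pauses.

\begin{lemma}\label{lem:gap}
Start the pair chain from $(k,c)$ with $k\geq1$.
\begin{enumerate}
\item Observed at its jump times, the gap is a simple symmetric random walk until it hits $0$, and $R<\infty$ a.s.
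\item If $k=1$, then $\E[\#\{i<R:k_i=\ell\}]\leq2(\nu(\ell)+4)$ for all $\ell\geq1$.
\item If $k=1$, then $\E[\min(R,t)]\leq21\sqrt t$ for all $t\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a sojourn of the gap at $\ell\geq1$ begins in type $(\ell,b)$.
The two values are $Y$ and $3^\ell Y+b$, where $Y$ is Haar distributed given the past.
As long as their parities agree, each step multiplies their difference by $1/2$ or $3/2$.
The sojourn therefore lasts $\nu((3^\ell-1)Y+b)+1$ steps.
Put $a:=\nu(3^\ell-1)$.
The condition $\nu((3^\ell-1)Y+b)\geq a+i$ confines $Y$ to at most one class modulo $2^i$, so the conditional mean length of the sojourn is at most $a+2$.
Since $a=1$ for odd $\ell$ and $a=\nu(\ell)+2$ for even $\ell$, this is at most $\nu(\ell)+4$.

In particular, all sojourns are finite.
By Lemma~\ref{lem:table}, each ends with a step of $+1$ or $-1$, fair given the past.
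This proves (i).
A simple random walk started at $1$ visits $\ell$ twice on average before hitting $0$, which gives (ii).

For (iii), put $K:=\lceil\sqrt t\,\rceil\leq2\sqrt t$.
The gap exceeds $K$ before time $R$ with probability $1/(K+1)$.
Since $\sum_{\ell\leq K}\nu(\ell)\leq K$, part (ii) gives
\[
\E[\min(R,t)]\leq\sum_{\ell=1}^K2(\nu(\ell)+4)+\frac t{K+1}\leq10K+\sqrt t\leq21\sqrt t.\qedhere
\]
\end{proof}

The second task is to bound $c$ at the end of an excursion.
Lemma~\ref{lem:offset} does not do this, because it concerns fixed times, whereas $R$ is a random time of infinite mean.
The remedy is to discount large gaps.
Put $\gamma:=9/10$ and
\[
W(k,c):=\gamma^k\sqrt{|c|/3^k}.
\]

\begin{lemma}\label{lem:drift}
If the pair chain starts from $(k,c)$ with $k\geq1$, then
\[
\E[W(k_1,c_1)]\leq W(k,c)+\gamma^k.
\]
\end{lemma}

This is checked row by row in the appendix.
What matters is that $\gamma$ can be taken smaller than $1$, so that the error terms are summable over an excursion.

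\begin{lemma}\label{lem:return}
There is an absolute constant $C_1$ such that, for the pair chain started from $(1,c)$,
\[
\E\sqrt{c_R}\leq\gamma\sqrt{|c|/3}+C_1.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:drift} and Lemma~\ref{lem:gap}(ii), for every $n$,
\[
\E[W(k_{R\wedge n},c_{R\wedge n})]\leq W(1,c)+\E\sum_{i<R}\gamma^{k_i}\leq W(1,c)+\sum_{\ell\geq1}2(\nu(\ell)+4)\gamma^\ell.
\]
Let $C_1$ be the last sum, and apply Fatou's lemma as $n\to\infty$.
\end{proof}

\subsection{The Meeting Time}

\begin{proposition}\label{prop:pair}
For the pair chain started from a type $(k,c)$ with $k\in\{0,1\}$, and for all $t\geq1$,
\[
\P(\tau>t)\leq\frac{C(1+\sqrt{|c|})}{\sqrt t}.
\]
\end{proposition}

\begin{proof}
Start from $(0,b)$ with $b\geq1$.
A \defn{cycle} consists of waiting until the gap becomes $1$, and then until it returns to $0$.
Let $D$ be the duration of the cycle and $(0,b')$ the type at its end.
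Three facts about a cycle are needed.

First, the cycle begins with $\nu(b)$ steps, each multiplying the second coordinate by $1/2$ or $3/2$ with equal probability.
Since $\sqrt{1/2}+\sqrt{3/2}<2$, the odd number $b^*$ so reached satisfies $\E\sqrt{b^*}\leq\sqrt b$.
The next step leads to a type $(1,c^*)$ with $|c^*|\leq2b^*$.
As $\gamma\sqrt{2/3}<3/4$, Lemma~\ref{lem:return} gives
\begin{equation}\label{eq:cycle}
\E\sqrt{b'}\leq\tfrac34\sqrt b+C_1.
\end{equation}

Second, $\nu(b)+1\leq2\sqrt b$, so Lemma~\ref{lem:gap}(iii) gives
\begin{equation}\label{eq:duration}
\E[\min(D,t)]\leq2\sqrt b+21\sqrt t\leq23\sqrt{bt}.
\end{equation}

Third, $b'<b$ with positive probability.
Indeed, prescribe the parity $0$ until the type is $(0,b^*)$ with $b^*\leq b$ odd.
One more parity $0$ gives $(1,(3b^*+1)/2)$.
Prescribe the parity $0$ until the type is $(1,e)$ with $e$ odd, so that $1\leq e\leq(3b+1)/2$.
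The parity $1$ now ends the cycle with $b'=(e-1)/2\leq(3b-1)/4<b$.

Let $b_0=b,b_1,b_2,\dots$ be the second coordinates at the ends of successive cycles.
This is a Markov chain on $\N$, in which $0$ is made absorbing.
By the third fact, every positive state leads to $0$ and is therefore transient.
Hence the mean number of visits to the finite set $J:=\{a\in\N:1\leq a\leq64C_1^2\}$ is at most a constant $C_2$, whatever the initial state.
By~\eqref{eq:cycle},
\[
\E\sqrt{b_{n+1}}\leq\tfrac78\,\E\sqrt{b_n}+C_1\P(b_n\in J).
\]
Iterating this and summing over $n$ gives $\sum_n\E\sqrt{b_n}\leq8(\sqrt b+C_1C_2)$.
The meeting time is the sum of the durations of the cycles that start with $b_n\geq1$.
Thus~\eqref{eq:duration} and the strong Markov property yield
\begin{equation}\label{eq:truncated}
\E[\min(\tau,t)]\leq23\sqrt t\sum_{n\geq0}\E\sqrt{b_n}\leq C(1+\sqrt b)\sqrt t.
\end{equation}
The resulting bound holds trivially for $b=0$.

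From $(1,c)$, run the chain until time $R$ and then apply~\eqref{eq:truncated}.
By Lemmas~\ref{lem:gap}(iii) and~\ref{lem:return}, one gets $\E[\min(\tau,t)]\leq C(1+\sqrt{|c|})\sqrt t$.
In both cases, $\P(\tau>t)\leq\E[\min(\tau,t)]/t$ gives the claim.
\end{proof}

\section{Coalescence and its Consequences}\label{sec:main}

\subsection{Coalescence of Blocks}

The pair estimate extends to finite sets of vertices, at a cost given by their total weight and the range of their levels.

\begin{lemma}\label{lem:chain}
Let $V$ be a nonempty finite $\F_s$-measurable set of vertices at time $s$, all with nonnegative offset.
Let $\Delta$ be the difference between the largest and smallest levels in $V$.
Then, for $t\geq1$,
\[
\P(V\text{ has not coalesced by time }s+t\mid\F_s)\leq\frac C{\sqrt t}\Bigl(\Delta+\sum_{v\in V}\varphi(v)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $o_j:=(s,j,\lceil3^jU_s\rceil)$, the vertex at time $s$ and level $j$ with offset in $[0,1)$.
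If $v\in V$ has level $j$, then the pair $(o_j,v)$ has type $(0,\lfloor w(v)\rfloor)$.
The pair $(o_j,o_{j+1})$ has type $(1,c)$ with $c=w(o_{j+1})-3w(o_j)\in\{-2,-1,0\}$.
The pairs of the first kind, together with $\Delta$ pairs of the second kind, connect all of $V$.
If each of these pairs has met, then $V$ has coalesced.
Apply Proposition~\ref{prop:pair} and a union bound.
\end{proof}

Proposition~\ref{prop:bridge} controls exactly this weight, and the main theorem follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all integers $t\geq1$.
\begin{enumerate}
\item For every $H\geq2$, the natural density $q(H,t)$ of the set of $n$ for which $T^t(n+1),\dots,T^t(n+H)$ are not all equal satisfies
\[
\frac1C\min\Bigl(1,\frac{\log H}{\sqrt t}\Bigr)\leq q(H,t)\leq C\min\Bigl(1,\frac{\log H}{\sqrt t}\Bigr).
\]
\item For every $h\geq1$, the set of $n$ with $T^t(n)\neq T^t(n+h)$ has natural density at most $C\sqrt{\log(h+1)/t}$.
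\end{enumerate}
\end{theorem}

\begin{proof}
Put $v_z:=(0,0,z)$ for $1\leq z\leq H$, so that $0\leq w(v_z)\leq H$.
By Lemma~\ref{lem:integers}, $q(H,t)$ is the probability that $\{v_1,\dots,v_H\}$ has not coalesced by time $t$.
Let $s$ be the least integer with $\lambda^sH^{3/2}\leq1$.
Then $1\leq s\leq C\log H$.

Consider first the upper bound in (i).
If $t<2s$, then $\log H/\sqrt t$ is bounded below and there is nothing to prove.
Suppose $t\geq2s$, and let $V:=\{f_+^s(v_z):1\leq z\leq H\}$.
All levels in $V$ lie between $0$ and $s$.
If the path of $v_z$ has visited the core by time $s$, then $f_+^s(v_z)\in\B_s^s$.
Otherwise its offsets up to time $s$ are all at least $4$, so that $\varphi\leq2\sqrt w$ at its endpoint.
By~\eqref{eq:killed}, endpoints of the latter kind have mean total weight at most $2H\lambda^s\sqrt H\leq2$.
Proposition~\ref{prop:bridge} then gives
\[
\E\sum_{v\in V}\varphi(v)\leq C(s+1)+2.
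\]
By Lemma~\ref{lem:chain},
\[
q(H,t)\leq\frac{Cs}{\sqrt{t-s}}\leq\frac{C\log H}{\sqrt t}.
\]

For the lower bound, put $m:=\lfloor\log_2H\rfloor\geq1$.
Among $X_0+1,\dots,X_0+2^m$, one number is congruent to $0$ and one to $-1$ modulo $2^m$, and their indices are $\F_m$-measurable.
The first begins with $m$ even steps and the second with $m$ odd steps.
Hence $q(H,t)=1$ for $t\leq m$, and the two paths have gap $m$ at time $m$.
The gap makes at most one jump per step.
By Lemma~\ref{lem:gap}(i), $q(H,t)$ is therefore at least the probability that a simple random walk started at $m$ avoids $0$ for $t$ steps.
By reflection this probability equals $\P(-m<S_t\leq m)$, where $S_t$ is a sum of $t$ independent fair signs.
By Stirling's formula, it is at least $C^{-1}\min(1,m/\sqrt t)$.

For (ii), take $H:=h+1$ and again assume $t\geq2s$, the other case being trivial.
This time let $V:=\{f_+^s(v_1),f_+^s(v_H)\}$.
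By~\eqref{eq:free}, its mean total weight is at most $C$.
The signed difference of the levels of the two paths is a martingale started at $0$ with increments in $\{-1,0,1\}$, so $\E[\Delta]\leq\sqrt s$.
Lemmas~\ref{lem:integers} and~\ref{lem:chain} bound the density in question by $C\sqrt s/\sqrt{t-s}$, as required.
\end{proof}

\subsection{Applications to Heights}

The first application contains Gao's conjecture.

\begin{corollary}\label{cor:gao}
Let $N\geq16$ and $H\geq2$.
For all but at most $CN\log H/\sqrt{\log N}$ of the integers $1\leq n\leq N$, there is $k\leq\log_2n$ with
\[
\Col^k(n+1)=\dots=\Col^k(n+H),
\]
and $n+1,\dots,n+H$ have the same height and the same total stopping time.
In particular, the set~\eqref{eq:gao} has natural density one.
Moreover, for each $h\geq1$, the integers $n$ and $n+h$ have the same height for all but at most $CN\sqrt{\log(h+1)/\log N}$ of the integers $1\leq n\leq N$.
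\end{corollary}

\begin{proof}
Put $t:=\lfloor\frac14\log_2N\rfloor\geq1$.
Discard all $n\leq\sqrt N$, and all $n$ in those classes modulo $2^t$ for which $\{v_1,\dots,v_H\}$ has not coalesced by time $t$.
At most $\sqrt N+(N+2^t)q(H,t)$ integers are discarded, which is within the stated bound by Theorem~\ref{thm:main}(i).

For any remaining $n$, Lemma~\ref{lem:integers} shows that the $H$ orbits agree after $t$ steps of $T$, having made the same number $j\leq t$ of odd steps.
They therefore agree after $k:=t+j$ steps of $\Col$, and $k\leq2t\leq\log_2n$.
These steps include only $t$ halvings and $n>2^t$, so none of the orbits has yet reached $1$.
Hence the heights agree, and so do the total stopping times.
The last claim follows in the same way from Theorem~\ref{thm:main}(ii).
\end{proof}

Thus, whenever $\log H=o(\sqrt{\log N})$, almost every $n\leq N$ is followed by a run of $H$ integers of equal height.
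A single pair may be as far apart as $N^{o(1)}$.
The lower bound in Theorem~\ref{thm:main} shows that this range of $H$ is optimal for coalescence within $\log_2N$ steps.
It gives no information on later coalescence.

The common height above is not known to be finite.
It can, however, be forced to be finite infinitely often.

\begin{corollary}\label{cor:runs}
For every $H\geq2$, there are infinitely many $n$ such that $n+1,\dots,n+H$ all reach $1$ and have the same height.
\end{corollary}

\begin{proof}
Choose $t$ with $q(H,t)<1$, and a residue $r\in[0,2^t)$ for which the paths of $v_1,\dots,v_H$ reach a common vertex $(t,j,z)$.
By~\eqref{eq:affine}, $T^t(r+2^ta+h)=z+3^ja$ for all $a\in\N$ and $1\leq h\leq H$.
One of $r+1$ and $r+2$ is odd.
An odd step produces a number prime to $3$, and $T$ preserves this property, so $j\geq1$ and $3\nmid z$.
As $2$ is a primitive root modulo $3^j$, the number $z+3^ja$ is a power of $2$ for infinitely many $a\geq2$.
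For these $a$, take $n:=r+2^ta>2^t$.
The heights are finite, and they agree as in the previous proof.
\end{proof}

Coalescence also constrains any set that is a union of Collatz components.
Examples are the set of integers that reach $1$ and the set of integers with unbounded orbit.

\begin{corollary}\label{cor:invariant}
Let $A$ be a set of positive integers such that $n\in A$ if and only if $T(n)\in A$.
Then, for all $N\geq16$, $d\geq1$ and $a\in\Z$,
\[
\Bigl|\#\{n\in A:n\leq N,\ n\equiv a\ (\mathrm{mod}\ d)\}-\frac1d\,\#\{n\in A:n\leq N\}\Bigr|\leq\frac{CN}{\sqrt{\log N}}.
\]
\end{corollary}

\begin{proof}
By the proof of Corollary~\ref{cor:gao} with $H=2$, the indicator of $A$ changes value at most $CN/\sqrt{\log N}$ times on $[1,N]$.
Cut $[1,N]$ into blocks of length $d$ and at most one shorter block.
A full block on which the indicator is constant contributes $0$ to the difference.
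Any other block contributes at most $1$ in absolute value.
\end{proof}

\subsection{Connectedness and Other Multipliers}

Paths that start at different levels merge as well.

\begin{proposition}\label{prop:tree}
The graph $\G$ is a.s.\ a tree.
For fixed $k\in\N$ and $c\in\Z$, the integers $n$ and $3^kn+c$ have the same total stopping time for a set of $n$ of natural density one.
\end{proposition}

\begin{proof}
Any two vertices at the same time are linked by a finite sequence of pairs with gap at most $1$.
By Proposition~\ref{prop:pair}, their paths meet a.s.
Since there are countably many vertices, $\G$ is a.s.\ connected.
It has no cycle, because a vertex of smallest time on a cycle would have two outgoing edges.

Now apply Lemma~\ref{lem:integers} to $\{(0,0),(k,c)\}$.
The density of the set of $n$ with $T^t(n)=T^t(3^kn+c)$ tends to $1$ as $t\to\infty$.
For fixed $t$ and large $n$, neither orbit reaches $1$ within $t$ steps.
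\end{proof}

The recurrence of the gap does not by itself force coalescence.
The contraction in Lemma~\ref{lem:offset} is needed too, as the next result shows.

\begin{proposition}
Let $a\geq5$ be odd, and let $T_a$ be obtained from $T$ by replacing $3n+1$ with $an+1$.
There is $\delta>0$ such that, for every $t$, the set of $n$ with $T_a^t(n)\neq T_a^t(n+1)$ has natural density at least $\delta$.
\end{proposition}

\begin{proof}
The construction of $\G$, Lemmas~\ref{lem:model} and~\ref{lem:integers}, and the fairness of parities remain valid with $a$ in place of $3$.
If the orbit of $x$ has parities $p_0,p_1,\dots$, then $T_a^t(x)=A_t(x+Q_t)$, with the rational numbers
\[
A_t:=\prod_{i<t}\frac{a^{p_i}}2,\qquad Q_t:=\sum_{i<t}\frac{p_i}{2A_{i+1}}\geq0.
\]
For $x=X_0$, the law of large numbers gives $t^{-1}\log A_t\to\frac12\log(a/4)>0$, so $Q_t$ increases a.s.\ to a finite real limit $Q$.
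If the paths of $(0,0,0)$ and $(0,0,h)$ meet at time $t$, they have the same level and hence the same $A_t$.
Equating their values gives $h\leq Q_t\leq Q$.
Choose $h$ with $\P(Q\geq h)\leq1/2$.
With probability at least $1/2$, the paths of $(0,0,z)$ and $(0,0,z+1)$ then fail to meet for some $0\leq z<h$.
These $h$ events are equally likely by Lemma~\ref{lem:integers}, so $\delta:=1/(2h)$ works.
\end{proof}

\section{Bibliographical Comments}\label{sec:biblio}

The Doeblin graph, the bridge graph, and the transport that sends mass along a path until its first return are due to Baccelli, Haji-Mirsadeghi and Murphy~\cite{doeblin}.
Proposition~\ref{prop:bridge} is a weighted version of their bound on the mean size of a slice.
In their setting the base is one positive recurrent state and whole slices are finite.
Here the base is an infinite random set, the bound holds per level, and the meeting time of two paths has infinite mean.

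The fact that the parities of a random orbit are independent fair bits goes back to Terras~\cite{terras} and Everett~\cite{everett}.
Its $2$-adic form, and a discussion of coalescence, can be found in Lagarias~\cite{lagarias}.
Comparing two orbits through their parity sequences is the method of~\cite{garner} and~\cite{elia}.
The random walk description of the difference between the numbers of odd steps is an immediate consequence of these ideas, and no novelty is claimed for it.
The contributions here are the control of the pair at the returns of that walk and the passage from pairs to long blocks.
No earlier proof of the conjecture in~\cite{gao}, or of either half of the upper bounds in Theorem~\ref{thm:main}, is known to the author.

The offsets form a random affine recursion that contracts on average, a class surveyed by Diaconis and Freedman~\cite{diaconis}.
Fractional moments are a standard tool for such recursions, and the drift argument in Proposition~\ref{prop:pair} is of the Foster--Lyapunov kind described in~\cite{meyn}.
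A related question, under the name of matching, is studied by Bruin, Carminati and Kalle~\cite{bruin} for the maps $x\mapsto\beta x+\alpha\pmod1$.
There the slope is constant, so nothing corresponding to the gap arises.

\section{Appendix}

\subsection{Postponed Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Write $Y:=\val(v)$ and $Z:=\val(v')=3^kY+c$, and put $Y':=T(Y)$ and $Z':=T(Z)$.
The parities of $Y$ and $Z$ agree exactly when $c$ is even, and a level increases exactly at an odd step.
This determines the new gap.
By~\eqref{eq:type}, the new second coordinate can be read from the relation between $Y'$ and $Z'$.

If $Y$ and $Z$ are even, then $Y=2Y'$ and $Z'=3^kY'+c/2$.
If both are odd, then $3Y=2Y'-1$ and
\[
Z'=\frac{3^k(2Y'-1)+3c+1}2=3^kY'+\frac{3c+1-3^k}2.
\]
If $Y$ is even and $Z$ is odd, then $Z'=3^{k+1}Y'+(3c+1)/2$.
If $Y$ is odd, $Z$ is even and $k\geq1$, then
\[
Z'=\frac{3^{k-1}(2Y'-1)+c}2=3^{k-1}Y'+\frac{c-3^{k-1}}2.
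\]
If $Y$ is odd, $Z$ is even and $k=0$, then the two vertices exchange roles, and $Y=2Z'-c$ gives $Y'=3Z'+(1-3c)/2$.
When the new gap is $0$, relabeling the vertices changes only the sign of the second coordinate.

Finally, $p(v)$ is a fair bit given the past, which gives the Markov property and the transition probabilities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Put $u:=|c|/3^k$ and $u':=|c_1|/3^{k_1}$.
In each of the first two rows of the table,
\[
u'\leq\frac u2+\frac12\quad\text{if }p(v)=0,\qquad u'\leq\frac{3u}2+\frac12\quad\text{if }p(v)=1.
\]
If $c$ is even, the gap does not change.
Subadditivity of the square root gives
\[
\E[W(k_1,c_1)]\leq\frac{1+\sqrt3}{2\sqrt2}\,W(k,c)+\frac1{\sqrt2}\,\gamma^k.
\]
If $c$ is odd, the gap increases when $p(v)=0$ and decreases when $p(v)=1$, so
\[
\E[W(k_1,c_1)]\leq\frac{\gamma+\sqrt3/\gamma}{2\sqrt2}\,W(k,c)+\frac{\gamma+1/\gamma}{2\sqrt2}\,\gamma^k.
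\]
For $\gamma=9/10$, the numbers $1+\sqrt3$, $\gamma+\sqrt3/\gamma$ and $\gamma+1/\gamma$ are all less than $2.825<2\sqrt2$.
All four coefficients are therefore less than $1$.
\end{proof}

\begingroup
\section{References}
\renewcommand{\section}[2]{}
\endgroup

\end{document}
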